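# Building spanning trees in Maker–Breaker games: one wasted move, and linear maximum degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maker and Breaker alternately claim edges of $K_n$, and Maker wants a copy of a given $n$-vertex tree $T$. We prove that she wins within $n$ moves if $\Delta(T)\le cn^{1/5}$. This number of moves is best possible, and the bounded-degree case is a conjecture of Clemens, Ferber, Glebov, Hefetz and Liebenau. We also prove that she wins whenever $\Delta(T)\le cn$. This improves the previous bound $cn/\log n$ and answers a question of Ferber, Hefetz and Krivelevich up to a constant factor. Finally, $n+o(n)$ moves suffice for all trees of maximum degree at most $\Delta(n)$ if and only if $\Delta(n)=o(n)$.

## 1. Introduction

Let $T$ be a tree on $n$ vertices. Breaker and Maker alternately claim one free edge of $K_n$, with Breaker starting. Let $\mu(T)$ be the least number of moves within which Maker can force a copy of $T$, with $\mu(T)=\infty$ if she cannot. Clearly $\mu(T)\ge n-1$. A path in $T$ is *bare* if its interior vertices have degree 2 in $T$.

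### Previous results

**How fast can Maker win?** Ferber, Hefetz and Krivelevich [5] proved that $\mu(T)\le n+o(n)$ if $\Delta(T)\le n^{\alpha}$ for a fixed $\alpha<0.05$, even against a small polynomial bias. They suggested that $n+o(n)$ moves might suffice whenever Maker can win at all.

For bounded degree and large $n$, Clemens, Ferber, Glebov, Hefetz and Liebenau [3] proved that $\mu(T)\le n+1$, and that $\mu(T)\le n$ if $T$ has a long bare path. They observed that the complete binary tree needs $n$ moves, and conjectured that $n$ moves suffice for every bounded-degree tree.

**Which trees can Maker build?** Ferber, Hefetz and Krivelevich [5] asked for the largest $d(n)$ such that Maker can build every given $n$-vertex tree of maximum degree at most $d(n)$. The successive lower bounds were:

- $cn^{1/3}/\log n$, by Johannsen, Krivelevich and Samotij [10];
- $cn^{1/2}/\log n$, by Han and Yang [7];
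- $cn/\log n$, by Adamski, Antoniuk, Bednarska-Bzdęga, Clemens, Hamann and Mogge [1].

In these three results Maker builds all such trees at once. As discussed in [1], $n/\log n$ is the order predicted by the random graph intuition.

In the different Waiter–Client game, $n$ rounds suffice for maximum degree $c\sqrt n$ [4], and Waiter wins for linear maximum degree [2].

### New results

**Theorem 1.** There is $c>0$ such that, for all large $n$, every $n$-vertex tree $T$ with $\Delta(T)\le cn^{1/5}$ satisfies $\mu(T)\le n$.

**Theorem 2.** For every $\varepsilon>0$ there is $c>0$ such that, for all large $n$, every $n$-vertex tree $T$ with $\Delta(T)\le cn$ satisfies $\mu(T)\le(1+\varepsilon)n$. In particular, $d(n)=\Theta(n)$.

**Theorem 3.** For all $k\ge2$ and $n\ge 3k$ there is an $n$-vertex tree $T$ with $\Delta(T)\le n/k+2$ and
$$\mu(T)\ \ge\ n-k-2+\frac{n}{30k^{k+1}}.$$

Theorem 1 proves the conjecture of [3], and allows polynomial degrees. Theorem 2 shows that the random graph intuition fails for this game.

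By Theorems 2 and 3, all trees of maximum degree at most $\Delta(n)$ can be built in $n+o(n)$ moves if and only if $\Delta(n)=o(n)$. Taking $k$ large and fixed gives trees that Maker can build, but only in $n+\Omega(n)$ moves. So the suggestion in [5] is false in general.

### Method

We start from Ranđelović's solution of the transversal game [11] (see also Guan [6]), which is the perfect matching game on a grid. There the winner answers each opposing cell in its own row or column, so that the unmatched part of the grid stays empty, and finishes with a double threat. That paper also builds a large transversal from many small grids, each won as second player.

The last leaves of a tree form such a grid. Its rows are the parents of these leaves and its columns are the unused vertices. The difficulty is that Breaker can damage this grid for almost $n$ moves beforehand. As noted in [3], one Breaker cell in every row and column already costs Maker a second wasted move.

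We show that Ranđelović's strategy survives if only some columns are empty, and that Maker can keep enough columns empty. This gives Theorem 1. For Theorem 2 we split the remaining board into small empty boards.

### Conventions

In all upper bounds we allow Breaker to pass. Our strategies therefore also work when Maker starts, and on a sub-board, where a Breaker move elsewhere counts as a pass. A *turn* is a moment when Maker is about to move. A *round* is her move followed by Breaker's reply.

## 2. Two endgames

A *transversal* of a $k\times k$ grid is a set of $k$ cells in distinct rows and columns. For large $k$, the case $d=0$ of the next lemma is known [3, 8].

**Lemma 4.** Suppose that in a $k\times k$ grid Maker owns no cell, Breaker owns at most $d$ cells of each column, and at least $d+6$ columns are empty. Then Maker, moving second, can claim a transversal within $k+1$ moves.

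*Proof.* The *residual grid* consists of the rows and columns that Maker has not used.

**Step 1: reaching an empty grid.** Mark $d+6$ empty columns. Maker keeps the following true before each Breaker move. For some $d'\ge0$, the residual grid has $d'+6$ marked columns, all empty, and each of its unmarked columns has at most $d'$ Breaker cells. While an unmarked column remains, she plays as follows.

- If Breaker plays in an unmarked column, she takes a free cell of that column. One exists because there are at least $d'+7$ rows. If he passes, she does this in any unmarked column.
- If Breaker plays in row $a$ of a marked column, she answers in row $a$, in an unmarked column if possible. Otherwise every unmarked column has a Breaker cell in row $a$. She then uses another marked column, and the invariant holds with $d'-1$.

This ends with an empty residual grid of size at least 6. We now consider only that grid.

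**Step 2: the extra move.** Label the grid so that Breaker's next cell, if any, is $(1,1)$. Maker takes $(1,2)$. If Breaker answers in column 2, say at $(2,2)$, she takes $(2,1)$ and he moves again.

In either case Maker owns a cell $(a,b)$ such that Breaker's last move was not in column $b$, and all his earlier cells lie in used rows. She claims $(a,b')$, where $b'$ is an unused column with no Breaker cell. Call the columns $b,b'$ *special*.

There are now $i\ge4$ unused rows and $i-1$ unused columns. It suffices to match $i-1$ of these rows to the unused columns and the last row to either special column, since row $a$ can take the other.

**Step 3: finishing.** Consider the grid formed by the unused rows and the unused or special columns. After Breaker's next move it has at most two Breaker cells, at most one of them in a special column.

Maker removes these cells with one move in an unused column. If there are two and they share a row or column, she plays in that line. If there are two and they do not, she plays in the column of a non-special one and the row of the other. A single Breaker cell is answered in its row if its column is special, and in its column otherwise.

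She continues with the last rule, so the grid is empty after each of her moves. When one row remains, both of its special cells are free, and she gets one of them. She has used $k+1$ moves. ∎

The next lemma is stated in [3] for a bounded number of Breaker edges, and we need a linear number. The scheme of joining paths and then rotating follows [8, 9].

**Lemma 5.** There is $m_0$ with the following property. Let $m\ge m_0$, let $x,y$ be distinct vertices of $K_m$, and consider the board $K_m-xy$. If Breaker owns at most $m/100$ edges and Maker owns none, then Maker, moving second, can build a Hamilton path from $x$ to $y$ within $m$ moves.

*Proof.* Regard $xy$ as Maker's edge. She will build a Hamilton cycle through $xy$ with exactly one further edge. This takes $m$ moves, so Breaker never has more than $1.01m$ edges. A *segment* is a component of Maker's graph that is a path with at least one edge.

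**Stage 1: covering the vertices.** Maker claims free edges between uncovered vertices for as long as possible. The vertices still uncovered then form a Breaker clique, so there are at most $2\sqrt m$ of them. She attaches them one at a time to ends of segments. This is possible because there are at least $0.9m$ ends and Breaker has at most $0.6m$ edges.

At her next turn there are $k\ge m/2-\sqrt m$ segments, and Breaker has at most $m/100+k+2\sqrt m\le1.03k$ edges.

**Stage 2: joining segments.** At each turn, let $k$ be the number of segments, and let $H$ be the graph of Breaker edges between ends of different segments. Put $e=e(H)$ and $s=k-e$.

A *join* claims a free edge between ends of different segments. It adds no edge to $H$. If it removes $j$ edges from $H$, then $s$ changes by at least $j-2$ in that round.

We will always have $k\ge20$ and $e\le1.1k<2k-2$, so every end can be used in a join. We need three observations.

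(a) *Some join removes at least $\min(e,2)$ edges.* This is clear if $e\le1$ or some vertex has degree at least 2 in $H$. Otherwise $H$ is a matching with two edges $pq,uv$. Join $p$ to one of $u,v$ that is not on its segment.

(b) *If $e\ge5$ and $H$ is not a matching, some join removes at least three edges.* This is clear if some degree is at least 3. Otherwise take $v$ of degree 2. As $H$ has at least five non-isolated vertices, one of them is neither on the segment of $v$ nor adjacent to $v$. Join it to $v$.

(c) *Suppose that $H$ is a matching, $s<20$ and $k\ge100$.* Contract each segment to a point. Then $H$ becomes a loopless multigraph of maximum degree at most 2, and exactly $s$ of its components are paths.

Suppose some component has at least three edges. Take three consecutive ones, with middle edge $pq$, and let $p',q'$ be the other ends of the segments of $p,q$. Then $p'q'$ is free, and this join removes all three edges.

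Otherwise the paths cover fewer than 60 points, and all other components are 2-cycles. A join between two different 2-cycles removes two edges and reduces the number of 2-cycles by two. If $H$ is still a matching after Breaker's reply, he has created at most one new 2-cycle.

Maker uses these observations as follows. While $s<0$, the graph $H$ is not a matching, so by (b) she reaches $s\ge0$ within $0.03k$ rounds.

While $0\le s<20$, she removes three edges if she can, and otherwise joins two 2-cycles. The latter happens in at most $k/2$ consecutive rounds. Thus $s$ never decreases, and it increases before $k$ falls by a factor of 3. For large $m_0$ she reaches $s\ge20$ with $k\ge100$.

She then applies (a) until $k=20$. The value $s$ does not decrease while $e\ge2$, and once $e\le1$ this remains true. So she reaches a turn with $k=20$ and $e\le1$.

**Stage 3: the extra move.** Consider an oriented segment $v_0\dots v_t$ and an index $1\le i\le t-2$ with $v_iv_{i+1}\ne xy$. There are at least $2m-122$ such choices.

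Breaker owns $v_iv_t$ for at most $1.01m$ choices. The vertex $v_{i+1}$ has three or more Breaker edges to ends of segments for at most $2\cdot1.01m/3$ choices. Maker takes a choice with neither defect and claims $v_iv_t$.

This component, now called *special*, has spanning paths from $v_0$ to each of $b=v_{i+1}$ and $b'=v_t$. Both use $xy$ if it lies in the component. Call $b,b'$ *terminal* ends, and call $v_0$ and the ends of segments *ordinary*. From now on joins use only ordinary ends, so the special component keeps one ordinary end and the same terminal ends.

Let $H$ now consist of the Breaker edges between ends of different components. Each has an ordinary endpoint, and $e\le4$ at the next turn.

Maker can still remove $\min(e,2)$ edges. This is clear if $e\le1$ or an ordinary end has degree at least 2. Otherwise take ordinary endpoints $u,v$ of two different edges. If they can be chosen in different components, she joins them. If not, they are the ends of one segment and both edges go to terminal ends. Joining $u$ to the special component then removes both.

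After three rounds $e\le1$, and from then on $H$ is empty after each of her moves. She continues until only the special component, with ordinary end $u$, and one segment, with ends $z,z'$, remain. The disjoint triples
$$\{uz,\ z'b,\ z'b'\},\qquad\{uz',\ zb,\ zb'\}$$
are free. After Breaker's move one is still free. Maker claims its first edge and then one of the other two, completing the cycle. ∎

## 3. Growing a tree without waste

A vertex of a tree is *inner* if it is not a leaf.

**Lemma 6.** Suppose that $T$ has no bare path with more than $\ell$ edges, and let $R$ be a subtree with at least two vertices. If $o$ vertices of $R$ are leaves of $R$ or have a neighbour outside $R$, then $|R|\le2\ell o$.

*Proof.* At most $o-2$ vertices have degree at least 3 in $R$. Together with the $o$ given vertices, they cut $R$ into at most $2o-3$ bare paths of $T$. ∎

Fix integers $\Delta\ge2$, $\ell\ge1$ and $h\ge1000\ell$, and put
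$$\theta=h\Delta,\qquad D=\theta+\lceil n/h\rceil .$$
In this section $T$ is a tree with *at most* $n$ vertices such that

> (∗) $\Delta(T)\le\Delta$, no bare path has more than $\ell$ edges, and $T$ has $\nu\ge100h\ell$ inner vertices and at least $30D$ leaves.

Let $I$ be the set of inner vertices. Root $T$ at a vertex $g\in I$ such that each component of $T[I]-g$ has at most $\nu/2$ vertices.

Maker grows a subtree $S\ni g$, which we identify with its image in $K_n$. Let $U$ be the set of unused vertices of $K_n$. A vertex of $S$ is *open* if it has an unembedded child. To *extend $x$ by $v\in U$* is to claim the free edge $xv$ and embed a child of $x$ at $v$.

Write $d_B(v)$ for the degree of $v$ in Breaker's graph. The *load* of $v\in U$ is the number of Breaker edges from $v$ to $S$. An unused vertex is *dangerous* if its load is at least $h$ or $d_B(v)\ge\theta$. An open vertex is *dangerous* if $d_B(v)\ge\theta$.

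Giving priority to dangerous vertices, and attaching blocked ones indirectly, are ideas from [3, 5]. The separate threshold $h$ for loads is what allows linear degrees.

### The procedure

In the *opening*, Maker embeds $g$ and $s=\min\{\deg_{T[I]}(g),\lfloor\nu/4\rfloor\}$ of its inner children. Each is placed at a vertex that has no Breaker edge at that time. Afterwards she uses the first applicable rule.

**(R1)** If some unused vertex is dangerous, take such a vertex $w$ of largest load. If possible, extend an open vertex by $w$. Otherwise play the following two-move *fork*. Choose distinct open vertices $x_1,x_2$, each with an unembedded inner child, and $z\in U$ with $zw,zx_1,zx_2$ free. Claim $zw$, and on the next move claim a free $zx_i$. Embed an inner child of $x_i$ at $z$, and one of its children at $w$.

**(R2)** If some open vertex is dangerous, extend it.

**(R3)** Otherwise the turn is *quiet*. Maker may stop, or make any extension she likes, except that she must embed an inner vertex if any remains.

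Moves under (R1) and (R2) are *forced*, and moves under (R3) are *ordinary*. Outside a fork, we also allow vertices to be set aside from $U$ at any time, provided that $|U|\ge|T|-|S|$.

**Proposition 7.** However the ordinary moves are chosen, Maker can follow the procedure until a quiet turn at which $I\subseteq S$. She can continue beyond it for as long as more than $12D$ vertices are open. She makes at most $6D$ forced moves, and at each turn every open or unused vertex has $d_B\le6D$.

*Proof.* Consider Maker's $t$-th turn, assuming she has followed the procedure so far. Then $t\le n$, and Breaker has at most $t$ edges.

**Counting.** An edge can contribute to the load of only one of its endpoints during the game. So at most $t/h$ vertices have ever had load at least $h$. At most $2t/\theta$ vertices have $d_B\ge\theta$. Hence the number of forced moves, including any now required, is at most
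$$\frac{2t}{h}+\frac{2t}{\theta}(\Delta+2)\le\frac{6t}{h}\le6D. \tag{1}$$

At the first turn after the opening, and at every quiet turn, all open and unused vertices have $d_B<\theta$. By (1), they now have $d_B\le\theta+6t/h\le6D$.

A load increases by at most one for each Breaker move and each newly embedded vertex. Counting from the last ordinary move, we get:
$$\text{if an ordinary move has been made, all loads are at most } h+1+12t/h\le12D. \tag{2}$$

**Up to the first quiet turn with $I\subseteq S$.** In this period only forced moves embed leaves, so $|U|\ge24D$. The degree bound therefore supplies the vertices needed in the opening, in (R2) and in (R3), and the vertex $z$ of a fork. It remains to show that in (R1) either $w$ has a free edge to an open vertex, or suitable $x_1,x_2$ exist.

Every unforced move embeds an inner vertex, so $t\le\nu+6t/h$ and thus $t\le2\nu$. By (1) there are at most $\sigma=12\nu/h$ forced moves. Put $j=|S\cap I|$.

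*Case A: an ordinary move has been made and $j\ge\nu/4$.* By Lemma 6, at least $\nu/(8\ell)$ vertices of $S\cap I$ have a neighbour outside $S\cap I$. At most $\sigma$ leaves are embedded, so at least $\nu/(8\ell)-\sigma$ vertices are open. This exceeds every load, by (2) and
$$h+1+\frac{36\nu}{h}\le\frac{0.02\,\nu}{\ell}+\frac{0.036\,\nu}{\ell}<\frac{\nu}{8\ell}.$$
So $w$ has a free edge to an open vertex.

*Case B: the opening embedded all inner children of $g$.* If $j\ge\nu/2$, an ordinary move has been made, since $1+s+\sigma<\nu/2$. Then Case A applies. If $j<\nu/2$, the unembedded inner vertices meet at least two components of $T[I]-g$. Each of these contains an embedded vertex, and hence an open vertex with an unembedded inner child. This gives $x_1,x_2$.

*Case C: the opening did not embed all inner children of $g$.* Then $s=\lfloor\nu/4\rfloor$ and $j>\nu/4$. By Case A we may assume that no ordinary move has been made.

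At the first turn after the opening, $s+1$ vertices are open. At most $s$ Breaker edges meet them, because his first edge avoids them all. So at that turn a dangerous vertex of largest load can be attached directly, and all other loads are at most $s/2$. Until the first ordinary move, loads remain at most $s/2+2\sigma$, while at least $s+1-\sigma$ vertices are open. Since $3\sigma<s/2$, direct attachment remains possible.

**Afterwards.** If more than $12D$ vertices are open, then (2) allows direct attachment in (R1). Also $|U|>12D$, so every open vertex can be extended. ∎

## 4. Proof of Theorem 1

Put
$$\Delta=\lfloor cn^{1/5}\rfloor,\qquad \ell=100(\Delta+2)^2,\qquad h=\lceil\sqrt{n/\Delta}\,\rceil .$$
Choose $c$ so small that $h\ge10^4\ell$ for all large $n$. Note that $D\le3n/h$.

### Trees with a long bare path

We use the following case of [3, Theorem 2.1].

> Let $\Delta\ge3$ and $n>m\ge(\Delta+2)^2$. Let $T_1,T_2$ be trees of maximum degree at most $\Delta$ with $n-m$ vertices in total, and let $x_i\in V(T_i)$. In $n-m-2$ moves on $K_n$, Maker can build disjoint copies of $T_1,T_2$ so that the $m$ unused vertices and the images of $x_1,x_2$ together span at most $\binom{\Delta+1}{2}$ Breaker edges.

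Suppose that $T$ has a bare path with more than $\ell$ edges. Discard its first and last edges. The remaining path has ends $x_1,x_2$ and $m\ge\ell-2$ interior vertices. Deleting these interior vertices from $T$ leaves two trees.

Maker builds them by the quoted result. As $\binom{\Delta+1}2\le(m+2)/100$, Lemma 5 completes $T$ in $m+2$ further moves. The total is $n$.

### Trees with no bare path of more than $\ell$ edges

Let $p$ be the number of vertices adjacent to a leaf. Lemma 6, applied to $T[I]$, gives $\nu\le2\ell p$, and there are at most $\Delta p$ leaves. Hence
$$p\ge\frac{n}{3\ell}\ge1000D .$$
Also $\nu\ge(n-1)/\Delta\ge h^2/2\ge100h\ell$. So (∗) holds, and Maker runs the procedure of Section 3.

The first $100D$ vertices that are adjacent to a leaf and are embedded by ordinary moves are called *designated*. There will be that many, since the opening and the forced moves embed at most $7D$ vertices. When a vertex is designated, Maker *reserves* one of its leaves.

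Ordinary moves never embed reserved leaves, though forced moves may. Maker stops at the first quiet turn at which only reserved leaves remain. Once $I\subseteq S$, at least $94D$ reserved leaves remain unembedded, and their parents are open. So Proposition 7 applies until she stops.

At each turn define:

- $Z$, the set of unused vertices with a Breaker edge to a designated vertex;
- $Y$, the set of non-isolated vertices of Breaker's graph on $U$;
- $\rho$, the number of edges in a maximal spanning forest of that graph;
- $\Phi=|Z|+\rho$.

Then $|Y|/2\le\rho\le|Y|$. Deleting a vertex of $Y$ from $U$ reduces $\rho$, because it does not reduce the number of components. A Breaker move increases $\Phi$ by at most one.

**Ordinary moves.** Maker picks any permitted child of an open vertex $x$. Among the vertices $v\in U$ with $xv$ free, she chooses as follows.

- If the child will not be designated, she takes $v\in Z$ if possible, otherwise $v\in Y$ if possible, and otherwise any $v$.
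- If the child will be designated, she takes $v\in Z\setminus Y$ if possible, and otherwise any $v\notin Y$.

Designated vertices are placed outside $Y$, so no move of Maker increases $|Z|$ or $\rho$.

**Claim 1.** At every turn $\Phi\le108D$, and the required choices exist.

After the opening, $\Phi\le\Delta+1\le D$. Consider an ordinary move that designates nothing. If $\Phi\ge2\theta$, then $|Z\cup Y|\ge\theta>d_B(x)$. Maker therefore reduces $\Phi$, and it does not increase over the round. If $\Phi<2\theta$, then $\Phi\le2D$ after the round.

There are at most $100D+6D$ other rounds, and each increases $\Phi$ by at most one. This proves the bound. When a vertex is to be designated, $|Y|\le216D$, $d_B(x)<D$ and $|U|\ge p-6D\ge994D$. So a suitable $v\notin Y$ exists.

**Claim 2.** At every turn $|Z|\le79D$.

Initially $Z$ is empty. If an ordinary move uses a vertex of $Z$, then $|Z|$ does not increase over that round. If it does not, then every vertex of $Z\setminus Y$ has a Breaker edge to $x$, so
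$$|Z|<|Y|+\theta\le2\rho+D .$$
By Claim 1, this gives $3|Z|<2\Phi+D\le217D$. Thus $|Z|\le73D$ after such a round. The forced rounds add at most $6D$ in total, which proves the claim.

**The finish.** When Maker stops, $k\ge94D$ leaves with distinct parents remain, and she has made exactly $n-1-k$ moves. Form the $k\times k$ grid whose rows are these parents and whose columns are the unused vertices.

The turn is quiet, so each column has fewer than $h$ Breaker cells. By Claim 2, at least $15D\ge h+6$ columns are empty. Lemma 4 completes $T$ in $k+1$ further moves, for a total of $n$. ∎

## 5. Proof of Theorem 2

We need a variant of the Sauer–Spencer packing theorem [12], proved by their switching argument.

**Lemma 8.** Let $G,H$ be graphs on the same vertex set. Let $V_1,\dots,V_r$ be disjoint vertex sets, each of size greater than $2\Delta(G)\Delta(H)+1$, whose union meets every edge of $H$. Then there is a permutation $\pi$, preserving each $V_i$ and fixing all other vertices, such that $\pi(H)$ and $G$ share no edge.

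*Proof.* Choose $\pi$ so that $H'=\pi(H)$ shares as few edges with $G$ as possible. Suppose that $uv$ is shared, with $u\in V_i$. At most $2\Delta(G)\Delta(H)$ vertices can be reached from $u$ by an edge of one graph followed by an edge of the other, and $u$ is among them. Choose $u'\in V_i\setminus\{v\}$ that cannot be reached in this way. Exchanging $u$ and $u'$ in $H'$ destroys the shared edge $uv$ and creates no new one, a contradiction. ∎

Fix an integer $k\ge\max\{m_0,6,3/\varepsilon\}$, and put $\ell=2k$ and $\beta=1/(10k)$. Let $h$ be sufficiently large in terms of $k$. Put $c=h^{-2}$ and $\Delta=\lfloor cn\rfloor$. Again $D\le3n/h$ for large $n$.

**Shortening bare paths.** In each maximal bare path of $T$ with more than $\ell$ edges, keep the first and last edges and replace the rest by a single edge, called a *shortcut*. The resulting tree $T^*$ has no bare path with more than $\ell$ edges, and both ends of every shortcut are inner.

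Cut each replaced path into subpaths, called *links*, with between $k$ and $2k$ edges each. Once the vertices of a link have images in $K_n$, its *board* is the complete graph on those images, minus the edge between its ends. The boards of different links are edge-disjoint. If a board is initially empty, Lemma 5 lets Maker build the link there, as second player, with one extra move.

Maker will also use grids as boards. Whenever Breaker plays in an unfinished board, she answers in that board. Once only boards remain to be played, she treats any other Breaker move as a pass in some unfinished board.

**Case 1: $|T^*|\le\beta n$.** Maker builds $T^*$ greedily, which is possible because Breaker has at most $\beta n$ edges during this time. At her next turn, assign the remaining vertices of $T$ arbitrarily to the set $U$ of unused vertices.

Let $H$ be the union of the resulting link boards, and let $G$ be Breaker's graph. Every edge of $H$ meets $U$, and
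$$2\Delta(G)\Delta(H)+1\le8k\beta n+1<(1-\beta)n\le|U| .$$
By Lemma 8 she can permute $U$ so that all link boards are empty. She then wins on each of them.

**Case 2: $|T^*|>\beta n$.** By Lemma 6 and the choice of $h$, the tree $T^*$ has at least $\beta n/(2\ell)\ge100kD$ leaves. It has at least $(\beta n-1)/\Delta\ge\beta h^2/2\ge100h\ell$ inner vertices. So $T^*$ satisfies (∗).

Maker runs the procedure of Section 3 on $T^*$, stopping at the first quiet turn with all inner vertices embedded. Exchanges of moves inside link boards are ignored by the procedure.

Whenever a shortcut has just been embedded, she chooses images for the interior vertices of the path it replaces and sets them aside. She chooses them one at a time from $U$, keeping the new link boards empty. Each new vertex must avoid Breaker edges to at most $4k$ earlier vertices. Edges of earlier boards have no endpoint in $U$, so Proposition 7 shows that at most $24kD$ vertices are excluded. Since $|U|\ge100kD-6D$, a choice always exists.

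When she stops, all shortcuts are embedded. The set $L$ of unembedded leaves satisfies $|L|=|U|\ge94kD$. Define a graph $G$ on the disjoint union $L\cup U$:

- join two leaves if they have the same parent;
- join a leaf to $v\in U$ if Breaker owns the edge from its parent to $v$.

The turn is quiet. Hence a leaf has degree at most $\Delta+\theta$ in $G$, and a vertex of $U$ has degree at most $h\Delta$. Thus $\Delta(G)\le2D$.

Let $H$ be a disjoint union of cliques covering $L\cup U$, in which each clique has $j$ vertices of $L$ and $j$ vertices of $U$ for some $k\le j\le2k$. Then $2\Delta(G)\Delta(H)+1\le16kD+1<|L|$. Applying Lemma 8 to the sets $L$ and $U$, we may assume that no clique contains an edge of $G$.

Each clique now gives an empty $j\times j$ grid, whose rows are the distinct parents of its leaves. These grids are edge-disjoint from each other and from the link boards. By Lemma 4, Maker wins each of them as second player with one extra move.

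**Counting moves.** In both cases Maker obtains $T$. She claims at most one superfluous edge for each shortcut, each link and each grid. There are at most $n/k$ of each, so she uses at most $n-1+3n/k\le(1+\varepsilon)n$ moves. ∎

## 6. Proof of Theorem 3

Let $T$ consist of a path on $k$ *centres*, with $n-k$ leaves distributed among them as evenly as possible. Each centre has between $n/k-2$ and $n/k$ leaves.

Put $r=\lfloor n/(30k^{k+1})\rfloor$. If $r\le k$, the assertion follows from $\mu(T)\ge n-1$. Assume that $r>k$. We give a strategy for Breaker that prevents a win within $n-k+r$ moves.

Suppose that Maker does win that quickly against the strategy below, and fix her final copy of $T$. Call its $n-k$ leaf edges *good* and her other edges *bad*. There are at most $r$ bad edges.

Breaker plays arbitrarily until Maker has made $\lceil n-n/(2k)\rceil$ moves. The number $M$ of good edges still missing then satisfies
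$$\frac n{2k}-r\le M\le\frac n{2k}+r-2 .$$
So each centre has Maker-degree at least $n/(2k)-r$, while every other vertex has Maker-degree at most $r+1$. Breaker can therefore identify the centres as the vertices of Maker-degree at least $n/(3k)$.

Call a vertex *isolated* if it meets no Maker edge, and let $u$ be the number of isolated vertices. A leaf whose good edge is missing is isolated or meets a bad edge. So from now on $u\le M\le u+2r$. Initially $u\ge n/(2k)-3r$.

Breaker now makes $k$ *attacks*. In each he chooses a centre $x$ of least Maker-degree. He claims edges from $x$ to isolated vertices until, when he is about to move, no such edge is free.

Consider one attack. Let $M_y$ be the number of good edges missing at the centre $y$ when it begins. The choice of $x$ gives $M_x\ge M_y-r-1$ for every $y$, and hence
$$M_x\ge u/k-2r. \tag{3}$$

When the attack ends, any good edge still missing at $x$ leads to a vertex that meets a bad edge. So at most $2r$ are missing, and Maker has claimed at least $M_x-2r$ good edges at $x$ during the attack.

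Suppose Breaker joined $x$ to $j$ vertices in this attack, so that Maker also made $j$ moves. Her good edges at $x$ meet none of these $j$ vertices. Any other good edge meets at most one of them, and a bad edge meets at most two. She therefore covers at most $j-(M_x-2r)+r$ of them. By (3), at least
$$M_x-3r\ge u/k-5r$$
vertices remain isolated. The same count applies if the game ends during the attack.

By induction, after $i\le k$ attacks the number of isolated vertices is at least
$$\frac{n}{2k^{i+1}}-10r\ge5r>0 .$$
In particular, the game does not end during an attack. Together with (3), this bound also gives $M_x\ge8r$ at the start of each attack. A centre attacked earlier is missing at most $2r$ good edges, so the $k$ attacks use distinct centres.

After the last attack, some isolated vertex is joined by Breaker edges to every centre. It cannot be a leaf of Maker's copy of $T$, a contradiction. Thus $\mu(T)\ge n-k+r+1$. ∎

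## 7. Remaining questions

We have determined the order of $d(n)$ but not its leading constant. Theorem 2 concerns one given tree, so it does not improve the bound in [1] for building all trees at once.

The exact range of degrees for which $n$ moves suffice is also open. It contains $cn^{1/5}$ by Theorem 1. Theorem 3 with $k=\lfloor(1-\delta)\log n/\log\log n\rfloor$, for small $\delta>0$, shows that it does not extend beyond $(1+o(1))\,n\log\log n/\log n$.
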